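\documentclass{article}
\usepackage{a4}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\pr}[2]{\langle #1^\vee,#2\rangle}

\begin{document}

\title{Spherical systems in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic $p>3$ the invariants of any spherical variety form a spherical system in the sense of Luna, once the powers of $p$ occurring in them are replaced by 1. The classification of primitive spherical systems therefore applies in all these characteristics. We also extend to positive characteristic the theorem that distinguished subsets of colors are good. It holds for $p>3$, and for $p=2,3$ after inverting $p$. For the weight lattice itself it holds if $p>3$ and the stabilizer is reduced, and it can fail for every $p$ if the stabilizer is not reduced.
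\end{abstract}

\section*{Introduction}

Let $G$ be a semisimple group of adjoint type over an algebraically closed field $k$.

In characteristic 0, wonderful $G$-varieties are classified by spherical systems (\cite{Lu01,Lo09,BP16}, see also \cite{CF09}). The combinatorial part of this theory is due to P.~Bravi \cite{Br13}. He listed the primitive spherical systems, from which all the others are built, and deduced from the lists that all distinguished subsets of colors are good.

In characteristic $p>0$ the foundations were laid by F.~Knop \cite{Kn91,Kn14a,Kn14b}. He described the colors, determined the possible spherical roots, and proposed a preliminary notion of $p$-spherical system. The Cartan pairing now takes values in $\Z[1/p]$, so the results of \cite{Br13} do not apply. Knop points out that further axioms, specific to positive characteristic, are needed, and leaves them open. The connected reductive spherical subgroups have since been classified by Knop and G.~R\"ohrle \cite{KR15,KR26}.

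Here we extend both results of \cite{Br13} to positive characteristic.

For $p>3$ we prove that the normalized Cartan pairing is integral, except on pairs of simple spherical roots that share a color. It follows that, on replacing each value by the sum of its digits in base $p$, one gets a spherical system satisfying all of Luna's axioms (Theorem~\ref{thm:untwist}). Thus the only new data are powers of Frobenius, and no new primitive system occurs. The bound on $p$ is sharp. The proof does not use a classification of rank 2 varieties, such as \cite{W96} in characteristic 0.

We then show that, for a wonderful variety in characteristic $p>3$, the monoid attached to a distinguished subset of colors is freely generated by the spherical roots of the quotient. A version over $\Z[1/p]$ holds for every $p$ (Theorem~\ref{thm:good}). One would like the weight lattice of the quotient to be again that of a wonderful variety. We prove this for $p>3$ and reduced stabilizers, and we give a counterexample with non-reduced stabilizer for every $p$.

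\bigskip
We do not prove Luna's conjecture in characteristic $p$. Existence and uniqueness of a variety with given invariants remain open. Primitivity always refers to the underlying spherical system, and we do not claim that the reduction steps can be performed on the variety itself.

\bigskip
In Section~\ref{sec:def} we fix notation and state the results of Knop that we use.

In Section~\ref{sec:cla} we prove the integrality of the Cartan pairing and deduce the classification.

In Section~\ref{sec:quo} we study quotients.

\section{Basic Definitions}\label{sec:def}

From now on $k$ has characteristic $p>0$. We fix a Borel subgroup $B$, a maximal torus $T\subset B$, and a scalar product on weights invariant under the Weyl group. The set of simple roots is $S$, numbered as in Bourbaki, so the character group of $T$ is $\Z S$. For $\alpha\in S$, $\omega_\alpha$ is the fundamental weight and $P_\alpha$ the minimal parabolic subgroup. The letter $q$ always denotes a power of $p$, possibly 1.

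\subsection{Spherical systems}

\begin{definition}
A spherical root of $G$ is an element $\sigma\in\N S$ which, on its support, is as in Table~\ref{tab}. It is compatible with a subset $S^p\subset S$ if it is orthogonal to $S^p$ and $\supp\sigma\setminus S^p$ is as in the last column.
\end{definition}

\begin{table}[ht]\caption{Spherical roots}\label{tab}
\begin{center}
\begin{tabular}{llll}
 & support & $\sigma$ & $\supp\sigma\setminus S^p$\\
\hline
 & $\mathsf A_1$ & $\alpha_1$ \ $(*)$ & $\{\alpha_1\}$\\
 & $\mathsf A_1\times\mathsf A_1$ & $\alpha+q\beta$ & $\{\alpha,\beta\}$\\
$a(n)$ & $\mathsf A_n$, $n\geq2$ & $\alpha_1+\dots+\alpha_n$ & $\{\alpha_1,\alpha_n\}$\\
 & $\mathsf B_n$, $n\geq2$ & $\alpha_1+\dots+\alpha_n$ \ $(*)$ & $\{\alpha_1\}$\\
 & $\mathsf B_n$, $n\geq2$ & $\alpha_1+\dots+\alpha_n$ & $\{\alpha_1,\alpha_n\}$\\
 & $\mathsf B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\{\alpha_3\}$\\
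$c(n)$ & $\mathsf C_n$, $n\geq3$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ & $\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$\\
$d(n)$ & $\mathsf D_n$, $n\geq3$ & $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ & $\{\alpha_1\}$\\
 & $\mathsf F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\{\alpha_4\}$\\
 & $\mathsf G_2$ & $2\alpha_1+\alpha_2$ \ $(*)$ & $\{\alpha_1\}$\\
 & $\mathsf G_2$ & $\alpha_1+\alpha_2$ & $\{\alpha_1,\alpha_2\}$\\
\hline
$p=2$ & $\mathsf B_n$, $n\geq3$ & $\alpha_1+2\alpha_2+\dots+2\alpha_n$ & $\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$\\
$p=2$ & $\mathsf C_n$, $n\geq2$ & $2\alpha_1+\dots+2\alpha_{n-1}+\alpha_n$ & $\{\alpha_1\}$ or $\{\alpha_1,\alpha_n\}$\\
$p=2$ & $\mathsf C_3$ & $2\alpha_1+4\alpha_2+3\alpha_3$ & $\{\alpha_3\}$\\
$p=2$ & $\mathsf F_4$ & $2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$ & $\{\alpha_1\}$\\
$p=3$ & $\mathsf G_2$ & $3\alpha_1+2\alpha_2$ \ $(*)$ & $\{\alpha_2\}$\\
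$p=3$ & $\mathsf G_2$ & $3\alpha_1+\alpha_2$ & $\{\alpha_1,\alpha_2\}$\\
\hline
\end{tabular}

\smallskip
$(*)$ If $p\neq2$, twice this element is also a spherical root, called doubled.
\end{center}
\end{table}

A root $\alpha+q\beta$ with $q>1$ is called twisted. The untwisted roots in the upper part of the table, doubled ones included, are the spherical roots of adjoint type of characteristic 0.

\begin{definition}[\cite{Lu01,Br13}]
A spherical system is a triple $(S^p,\Sigma,A)$, where $S^p\subset S$, $\Sigma$ is a set of pairwise non-proportional spherical roots of characteristic 0, and $A$ is a finite set with a pairing $c\colon A\times\Sigma\to\Z$, subject to the following axioms. For $\alpha\in S\cap\Sigma$ put $A(\alpha)=\{D:c(D,\alpha)=1\}$.
\begin{itemize}
\item[(A1)] $c(D,\sigma)\leq1$, with equality only if $\sigma\in S$.
\item[(A2)] $A(\alpha)$ has two elements $D^\pm$, and $c(D^+,\sigma)+c(D^-,\sigma)=\pr\alpha\sigma$ for all $\sigma\in\Sigma$.
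\item[(A3)] $A$ is the union of the sets $A(\alpha)$.
\item[($\Sigma1$)] If $2\alpha\in\Sigma\cap2S$, then $\pr\alpha\sigma$ is even and $\leq0$ for all other $\sigma\in\Sigma$.
\item[($\Sigma2$)] If $\alpha\perp\beta$ are simple and $\alpha+\beta\in\Sigma$, then $\alpha^\vee$ and $\beta^\vee$ agree on $\Sigma$.
\item[(S)] Every $\sigma\in\Sigma$ is compatible with $S^p$.
\end{itemize}
\end{definition}

\subsection{Spherical varieties}\label{subsec:K}

Let $X$ be a spherical $G$-variety. Its invariants depend only on the open orbit $G/H$, where $H$ may be non-reduced. Let $\Xi=\Xi(X)$ be the lattice of weights of rational $B$-eigenfunctions, and $\Xi_p=\Xi\otimes\Z[1/p]$. Each color $D$ defines a functional $\delta_D\colon\Xi\to\Z$. The valuation cone is
\[\mathcal V=\{v\in\mathrm{Hom}(\Xi,\Q): v(\sigma)\leq0\text{ for all }\sigma\in\Sigma\},\]
where the set $\Sigma=\Sigma(X)\subset\N S$ of spherical roots of $X$ is taken minimal, and each of its elements primitive in $\Z S\cap\Xi_p$.

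A simple root $\alpha$ moves $D$ if $P_\alpha D\neq D$. In that case $q_{D,\alpha}$ is the inseparable degree of $P_\alpha\times^BD\to X$, and $\delta_D^{(\alpha)}=q_{D,\alpha}\delta_D$. The data $\Xi_p$, $\Sigma$ and $\delta_D^{(\alpha)}$ do not change if $H$ is replaced by $H_{\mathrm{red}}$ \cite[Lemma~2.2 and \S3]{Kn14a}.

We use the following results.
\begin{itemize}
\item[(K1)] \cite[\S2]{Kn14a} Let $BH$ be open. The group $(H\cap P_\alpha)_{\mathrm{red}}$ acts on the line $B\backslash P_\alpha$ in one of four ways.
\begin{itemize}
\item[$(p)$] It is transitive, and $\alpha$ moves no color. These roots form the set $S^p$.
\item[$(b)$] It fixes exactly one point, $\alpha$ moves one color, and $\delta_D^{(\alpha)}=\alpha^\vee$ on $\Xi$.
\item[$(a)$] It acts as a torus, $\alpha$ moves two colors $D^\pm$, and $\delta_{D^+}^{(\alpha)}+\delta_{D^-}^{(\alpha)}=\alpha^\vee$ on $\Xi$. Moreover $\alpha\in\Xi_p$ and $\delta_{D^\pm}^{(\alpha)}(\alpha)=1$.
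\item[$(2a)$] It acts as the normalizer of a torus, $\alpha$ moves one color, and $\delta_D^{(\alpha)}=\frac12\alpha^\vee$ on $\Xi$. If $p\neq2$, then $\alpha^\vee$ is even on $\Xi$.
\end{itemize}
\item[(K2)] \cite[\S\S4, 5]{Kn14a} For $p\neq2$, $\alpha$ has type $(a)$ if and only if $\alpha\in\Sigma$, and type $(2a)$ if and only if $2\alpha\in\Sigma$.
\item[(K3)] \cite[\S\S2, 5]{Kn14a} If distinct $\alpha,\beta\in S$ move the same color, then either both have type $(a)$ and their second colors differ, or both have type $(b)$ and $\{\alpha,\beta\}$ is the support of a root of type $\mathsf A_1\times\mathsf A_1$ in $\Sigma$. If $\alpha+q\beta\in\Sigma$ is such a root, then $\beta^\vee=q\alpha^\vee$ on $\Xi$.
\item[(K4)] \cite[\S\S2, 7]{Kn14b}, \cite[\S6]{Kn14a} Every $\sigma\in\Sigma$ occurs in Table~\ref{tab} and is compatible with $S^p$.
\item[(K5)] \cite[\S4]{Kn14b} If $\sigma\in\Sigma\setminus2S$, then $2(\sigma,\cdot)/(\sigma,\sigma)$ agrees on $\Xi$ with a coroot. If $p\neq2$, distinct elements of $\Sigma$ have non-positive scalar product, so $\Sigma$ is linearly independent.
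\item[(K6)] \cite[\S6]{Kn14a} Let $p\neq2$, let $D$ be moved by a root of type $(a)$, and let $\sigma\in\Sigma$. Then $\delta_D(\sigma)>0$ if and only if $\sigma$ is a simple root moving $D$.
\item[(K7)] \cite[\S6]{Kn14a} (Localization.) Let $p\neq2$, $\alpha\in S\cap\Sigma$ and $\sigma\in\Sigma\setminus\{\alpha\}$. There is a spherical variety of rank 2 with spherical roots $\alpha,\sigma$, whose two functionals $\delta^{(\alpha)}_{D^\pm}$ are the restrictions of those of $X$.
\item[(K8)] \cite[Theorem~4.4]{Kn91} Let $H'\supset H$ with $H'/H$ reduced and irreducible. The annihilator of $\Xi(G/H')$ in $\mathrm{Hom}(\Xi,\Q)$ is generated, as a cone, by elements of $\mathcal V$ and the $\delta_D$ of the colors dominating $G/H'$. Every linear subspace generated as a cone by a set of colors and elements of $\mathcal V$ arises in this way. The valuation cone of $G/H'$ is the image of $\mathcal V$.
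\end{itemize}

\subsection{Quotients}\label{subsec:quo}

\begin{definition}
A set $\Delta'$ of colors of $X$ is distinguished if some combination of the $\delta_D$, $D\in\Delta'$, with strictly positive coefficients is $\geq0$ on $\Sigma$. We then put
\[M(\Delta')=\{\gamma\in\N\Sigma:\delta_D(\gamma)=0\text{ for all }D\in\Delta'\}.\]
\end{definition}

The cone generated by $\mathcal V$ and $\Delta'$ has dual cone $-\Q_{\geq0}M(\Delta')$. So (K8) applies to its largest linear subspace. It gives a dominant map from $G/H$ to a spherical homogeneous space $X'=X/\Delta'$, the quotient, with $k(X')$ algebraically closed in $k(X)$ and
\begin{equation}\label{eq:quo}
\Xi(X')=\Xi(X)\cap\Q M(\Delta'),\qquad \Q_{\geq0}\Sigma(X')=\Q_{\geq0}M(\Delta').
\end{equation}
If $H$ is reduced, so is the stabilizer of $X'$.

\begin{definition}
We say that $X$ has a wonderful lattice if $\Xi(X)$ has a basis consisting of one positive multiple of each spherical root.
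\end{definition}

Wonderful varieties have this property, and in characteristic 0 it characterizes the homogeneous spaces with a wonderful embedding. Since $\Xi\subset\Z S$, it implies that $\Sigma$ is a basis of $\Xi_p$ over $\Z[1/p]$.

\section{Classification of spherical systems}\label{sec:cla}

In this section $p>3$.

\subsection{Equations of colors}

Let $X=G/H$ with $H$ reduced. A color $D$ corresponds to a reduced $H$-stable divisor $\widetilde D$ in $B\backslash G$. Let $f_D$ be an equation of $\widetilde D$ on the simply connected cover $\widetilde G$. It is an eigenvector for $B$ on the left, of dominant weight $\omega_D$, and for $H$ on the right. The eigenfunction on $X$ of weight $\chi$ pulls back to $\prod f_D^{\delta_D(\chi)}$, up to a scalar.

As in \cite[\S2]{Kn14a}, if $\alpha$ moves $D$ then $\widetilde D$ meets a general line $B\backslash P_\alpha g$ with multiplicity $q_{D,\alpha}$, in two points for type $(2a)$ and in one point otherwise. So $\pr\alpha{\omega_D}$ equals $2q_{D,\alpha}$ or $q_{D,\alpha}$, respectively. It is 0 if $\alpha$ does not move $D$.

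\begin{lemma}\label{lem:sep}
If $H$ is reduced, every color $D$ is moved by a simple root $\alpha$ with $q_{D,\alpha}=1$.
\end{lemma}

\begin{proof}
Suppose not. Then $\omega_D$ is divisible by $p$, so $f_D$ is killed by the left action of the Lie algebra of $B$. For $\alpha\in S$ and general $g$, the polynomial $u\mapsto f_D(x_{-\alpha}(u)g)$ is a $p$-th power, so $f_D$ is also killed by the root vector of $-\alpha$. As $p>3$, these elements generate the Lie algebra of $\widetilde G$. Hence $df_D=0$ and $f_D$ is a $p$-th power. But $\widetilde D$ is reduced.
\end{proof}

\begin{lemma}\label{lem:small}
Let $X$ be any spherical variety and $\sigma\in\Sigma$.
\begin{enumerate}
\item If $\sigma$ is untwisted and $\alpha+q\beta\in\Sigma$ is twisted, then $\alpha$ and $\beta$ are orthogonal to $\sigma$.
\item If $\alpha\in S\cap\Sigma$, then $\pr\alpha\sigma\geq-4$.
\end{enumerate}
\end{lemma}

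\begin{proof}
By Table~\ref{tab}, a simple coroot takes on an untwisted root a value between $-4$ and $2$, or the value $-6$. No such non-zero value is divisible by $p$, so (1) follows from (K3). The value $-6$ only occurs as $\pr{\alpha_1}{2\alpha_2}$ in $\mathsf G_2$. There $\alpha_1$ and $2\alpha_2$ cannot both lie in $\Sigma$, by the parity in (K1). This proves (2) for untwisted $\sigma$, and for twisted $\sigma$ it follows from (1).
\end{proof}

\subsection{Integrality}

The relations of \ref{subsec:K} only give $\delta_D^{(\alpha)}(\sigma)\in\Z[1/p]$. In type $\mathsf A_2$ with $\Sigma=S$, for instance, they allow the two colors of $\alpha_1$ to have the values $-1/p$ and $-1+1/p$ on $\alpha_2$. We show that this does not happen.

\begin{proposition}\label{prop:int}
Let $X$ be a spherical variety, let $\alpha\in S\cap\Sigma$ move the colors $D^\pm$, and let $\sigma\in\Sigma$. Unless $\sigma$ is a simple root moving $D^+$ or $D^-$, the numbers $\delta^{(\alpha)}_{D^\pm}(\sigma)$ are non-positive integers.
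\end{proposition}

\begin{proof}
By (K6) the two numbers are $\leq0$. Their sum is $\pr\alpha\sigma$. So we may assume $\pr\alpha\sigma<0$, and it is enough to show that one of them is an integer. By Lemma~\ref{lem:small}, $\sigma$ is untwisted. By (K7) we may assume that $X=G/H$ has rank 2, with $\Sigma=\{\alpha,\sigma\}$ and $H$ reduced.

\medskip
{\it Step 1. A subtorus of $H$.}
Let $BH$ be open, and let $T_1$ be a maximal torus of $H\cap P_\alpha$. As $X$ has rank 2, a maximal torus of $B\cap H$ has dimension $\dim T-2$. By (K1), $H\cap P_\alpha$ acts on $B\backslash P_\alpha$ through a one-dimensional torus, with kernel contained in $B$. Hence $\dim T_1=\dim T-1$.

Conjugating $H$ by an element of $P_\alpha$, we arrange $T_1\subset T$. The divisors $\widetilde{D^\pm}$ meet the line $B\backslash P_\alpha$ at its two $T$-fixed points, and the other divisors $\widetilde D$ do not meet it. We name the two colors so that $\widetilde{D^-}$ contains the base point. Then $f_{D^-}(s_\alpha)\neq0$, and $f_D(1)\neq0$ for $D\neq D^-$.

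Say that a function $f$ has right weight $\mu$ for a torus if $f(gh)=\mu(h)^{-1}f(g)$ for $h$ in that torus. Evaluating at these points shows that the right weight of $f_D$ for $T_1$ is $\omega_D$ if $D\neq D^-$. For $D^-$ it is $s_\alpha\omega_{D^-}=\omega_{D^-}-q_{D^-,\alpha}\alpha$. Since $\prod f_D^{\delta_D(\chi)}$ is $H$-invariant, the character $\chi-\delta_{D^-}^{(\alpha)}(\chi)\alpha$ is trivial on $T_1$ for all $\chi\in\Xi$. The rational characters vanishing on $T_1$ are therefore the multiples of
\[\tau=\sigma+t\alpha,\qquad\text{where }t=-\delta_{D^-}^{(\alpha)}(\sigma)\in\Z[1/p].\]

\medskip
{\it Step 2. A short multiple of $\tau$ lies in $\Z S$.}
Let $E$ be a color with $\delta_E(\sigma)>0$. It is not moved by $\alpha$. Decompose $f_E$ into right $T$-weight vectors. These lie in the space of sections of the line bundle of weight $\omega_E$ on the flag variety. So their weights have the form $\omega_E-\nu$, with $\nu\in\Z S$ and $|\omega_E-\nu|\leq|\omega_E|$. They all agree with $\omega_E$ on $T_1$, hence $\nu\in\Q\tau$.

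We claim that some $\nu\neq0$ occurs for some such $E$. Otherwise each of these $f_E$ is an extremal weight vector, and $\widetilde E$ is stable under the Borel subgroup opposite to $B$. The common stabilizer of these divisors is then a parabolic subgroup $Q\supset H$, and no such $E$ dominates $G/Q$. Now $G/Q$ has rank 0. By (K8), $\mathrm{Hom}(\Xi,\Q)$ is generated as a cone by $\mathcal V$ and by colors $D$ with $\delta_D(\sigma)\leq0$. This is absurd, since all these functionals are $\leq0$ on $\sigma$.

We fix $E$ and $\nu\neq0$ as in the claim. They satisfy
\begin{equation}\label{eq:norm}
(\nu,\nu)\leq2(\omega_E,\nu).
\end{equation}

\medskip
{\it Step 3. The estimate.}
Write $\sigma=e\eta+j\alpha$ with $e,j\in\N$, where $\eta\in\N S$ is primitive and $\alpha\notin\supp\eta$. Since $\pr\alpha\sigma<0$, the table gives $j=0$, except for $\sigma=\alpha_1+\alpha_2$ and $\alpha=\alpha_1$ in $\mathsf G_2$. We have $\nu=m\eta+m'\alpha$ with $m,m'\in\Z$ and $m\neq0$, and
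\[t=em'/m-j.\]
Let $\theta$ be the angle between $\alpha$ and $\eta$. Then $(\nu,\nu)\geq m^2(\eta,\eta)\sin^2\theta$, while $(\omega_E,\alpha)=0$ and $(\omega_E,\eta)\geq0$. So \eqref{eq:norm} gives
\[0<m\leq\frac{\kappa}{\sin^2\theta},\qquad\text{where }\kappa=\frac{2(\omega_E,\eta)}{(\eta,\eta)}.\]

Lemma~\ref{lem:sep} determines $\omega_E$. If $E$ is moved by a single simple root $\beta$, then $\omega_E=2\omega_\beta$ for $\sigma=2\beta$, and $\omega_E=\omega_\beta$ otherwise. If $E$ is moved by two simple roots, then $\sigma=\beta+\beta'$ is their sum, by (K3). In this case $\beta^\vee=\beta'^\vee$ on $\Xi$, so $q_{E,\beta}=q_{E,\beta'}$ by (K1), and $\omega_E=\omega_\beta+\omega_{\beta'}$.

By the table, $\eta$ is dominant on its support, and $\pr\beta\eta\geq1$ if $\beta$ moves $E$. We use the identity
\[(\eta,\eta)=\sum_{\beta\in\supp\eta}\pr\beta\eta\,(\omega_\beta,\eta).\]
It shows that $\kappa\leq2$ in all cases. It shows that $\kappa\leq1$ if $\sigma\notin2S$ and $\pr\beta\eta=2$ for the roots $\beta$ moving $E$. There are three cases.
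\begin{itemize}
\item[-] $\eta$ is a root, not in a component of type $\mathsf G_2$. Then $\sin^2\theta\geq1/2$ and $\kappa\leq2$.
\item[-] $\eta$ is a root in a component of type $\mathsf G_2$. Then $\eta$ is simple and $\sin^2\theta=1/4$. Here $\sigma\neq2\eta$ because $\pr\eta\alpha$ is odd, so $\kappa\leq1$.
\item[-] $\eta$ is not a root. Then $\sigma=\eta$ is $\beta+\beta'$, $d(n)$ or $\alpha_1+2\alpha_2+3\alpha_3$, so $\kappa\leq1$. By (K5), $4\cos^2\theta$ is an integer, and it is less than 4. Hence $\sin^2\theta\geq1/4$.
\end{itemize}
In each case $1\leq m\leq4$, so $m$ is prime to $p$. Therefore $t\in\frac1m\Z\cap\Z[1/p]=\Z$.
\end{proof}

\subsection{Untwisting}

A number $x\geq0$ in $\Z[1/p]$ has a finite expansion in base $p$. Let $s(x)$ be the sum of its digits, and put $s(-x)=-s(x)$. Then $s(px)=s(x)$.

\begin{definition}
Let $X$ be a spherical variety. For $\sigma\in\Sigma$ put $\sigma^\circ=\alpha+\beta$ if $\sigma=\alpha+q\beta$ is twisted, and $\sigma^\circ=\sigma$ otherwise. Let $A$ be the set of colors moved by roots of type $(a)$. The untwisted system of $X$ is the triple $\mathscr S(X)=(S^p,\Sigma^\circ,A)$ with the pairing
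\[c(D,\sigma^\circ)=s(\delta_D(\sigma)).\]
\end{definition}

\begin{theorem}\label{thm:untwist}
Let $p>3$. For every spherical $G$-variety $X$, the triple $\mathscr S(X)$ is a spherical system. Moreover, let $\alpha\in S\cap\Sigma$ move $D$ and $D'$, and let $\sigma\in\Sigma$. If $\sigma$ is a simple root moving $D$, then
\begin{equation}\label{eq:share}
\delta_D^{(\alpha)}(\sigma)=\frac{q_{D,\alpha}}{q_{D,\sigma}},\qquad
\delta_{D'}^{(\alpha)}(\sigma)=\pr\alpha\sigma-\frac{q_{D,\alpha}}{q_{D,\sigma}}.
\end{equation}
If $\sigma$ is not a simple root moving $D$ or $D'$, then $\delta_D^{(\alpha)}(\sigma)=c(D,\sigma^\circ)$.
\end{theorem}

\begin{proof}
By (K3), the support of a root $\alpha+q\beta\in\Sigma$ is disjoint from that of any other root of this form in $\Sigma$. So the elements of $\Sigma^\circ$ are pairwise non-proportional. By (K4) they are spherical roots of characteristic 0 and satisfy (S).

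Formula \eqref{eq:share} follows from (K1). By (K6), $\delta_D(\sigma)$ is positive exactly when $\sigma$ is a simple root moving $D$, and then it is an integral power of $p$. Hence (A1) and (A3) hold, and $A(\alpha)$ is the set of the two colors moved by $\alpha$.

For (A2), note that $c(D,\sigma^\circ)=s(\delta_D^{(\alpha)}(\sigma))$ for every $\alpha$ moving $D$. The case $\sigma=\alpha$ is clear. Let $\sigma\neq\alpha$ be a simple root moving $D$, and put $u=-\pr\alpha\sigma\in\{0,1,2,3\}$. The two values in \eqref{eq:share} are $p^i$ and $-(u+p^i)$ for some $i\in\Z$. As $u+1<p$, their images under $s$ are $1$ and $-(u+1)$, with sum $-u$.

In the remaining case the two values are non-positive integers, by Proposition~\ref{prop:int}. By Lemma~\ref{lem:small} their sum is $\pr\alpha\sigma=\pr\alpha{\sigma^\circ}\geq-4$. So they are fixed by $s$. This proves (A2) and the last assertion.

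Let $2\alpha\in\Sigma$ and $\sigma\neq2\alpha$. If $\sigma$ is untwisted, ($\Sigma1$) follows from (K1), (K2) and (K5). If $\sigma$ is twisted, then $\alpha$ is orthogonal to $\supp\sigma$ by Lemma~\ref{lem:small}.

Finally, let $\alpha+q\beta\in\Sigma$, and let $\sigma\in\Sigma$ be another root. If $\sigma$ is untwisted, then $\pr\alpha\sigma=\pr\beta\sigma$, by (K3) when $q=1$ and by Lemma~\ref{lem:small} when $q>1$. If $\sigma=\alpha'+q'\beta'$ is twisted, then $\pr\alpha\sigma=-(u+q'v)$ with $u,v\in\{0,1,2,3\}$. Hence $\pr\alpha{\sigma^\circ}=s(\pr\alpha\sigma)$, and likewise for $\beta$. As $\pr\beta\sigma=q\pr\alpha\sigma$, the two digit sums agree. This is ($\Sigma2$).
\end{proof}

Thus the spherical roots of $X$, and the values on them of all the $\delta_D^{(\alpha)}$, are determined by $\mathscr S(X)$ and by powers of $p$ of two kinds. These are the exponents $q$ of the twisted roots, and the ratios $q_{D,\alpha}/q_{D,\beta}$ of the shared colors of type $(a)$.

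\begin{example}
In \cite[\S2]{Kn14a} there is a spherical variety of type $\mathsf A_2$ with $\Sigma=S$, whose three colors take on $(\alpha_1,\alpha_2)$ the values
\[(q^{-1},1),\qquad(1,-q-1),\qquad(-1-q^{-1},1).\]
The untwisted values are $(1,1)$, $(1,-2)$, $(-2,1)$. This is the 2-comb of type $\mathsf A_2$.
\end{example}

\subsection{Primitive spherical systems}

A spherical system is primitive if it is cuspidal, is not decomposable, and has neither positive combs nor tails. We refer to \cite[\S2]{Br13} for these notions. It is proved there that every spherical system is obtained from primitive ones, and from those with a primitive positive 1-comb, by inducing, composing, joining combs and adding tails. In rank $>2$, the former make up the clans \textsf R, \textsf S, \textsf T, and the latter the families \textsf p, \textsf q. Theorem~\ref{thm:untwist} gives the following.

\begin{corollary}
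Let $p>3$ and let $X$ be a spherical $G$-variety. Then $\mathscr S(X)$ is obtained by these four operations from the systems of rank $\leq2$ and the systems listed in \cite{Br13}. If $\mathscr S(X)$ is primitive of rank $>2$, it belongs to one of the clans \textsf R, \textsf S, \textsf T.
\end{corollary}

\begin{remark}
The hypothesis $p>3$ cannot be dropped. The roots $2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$ of $\mathsf F_4$ for $p=2$, and $3\alpha_1+2\alpha_2$ of $\mathsf G_2$ for $p=3$, are realized in rank 1 \cite{Kn14b}. No spherical root of characteristic 0 has the same support and is compatible with the same set $S^p$.
\end{remark}

\section{Quotients of spherical systems}\label{sec:quo}

In this section $p$ is arbitrary.

\subsection{Distinguished subsets are good}

\begin{theorem}\label{thm:good}
Let $X$ be a spherical $G$-variety such that $\Sigma(X)$ is a basis of $\Xi_p(X)$, for instance a wonderful variety. Let $\Delta'$ be a distinguished set of colors and $X'=X/\Delta'$.
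\begin{enumerate}
\item For every $p$, the set $\Sigma(X')$ is a basis of $\Xi_p(X')$.
\item If $p>3$, the monoid $M(\Delta')$ is free with basis $\Sigma(X')$.
\item If $p>3$, the generic stabilizer of $X$ is reduced and $X$ has a wonderful lattice, then $X'$ has a wonderful lattice.
\end{enumerate}
\end{theorem}

In characteristic 0, where every spherical system comes from a wonderful variety, assertion (2) is the geometric form of \cite[Theorem~3.1]{Br13}. Our proof makes no use of primitive systems. It rests on the following lemma.

\begin{lemma}\label{lem:ell}
Let $Y$ be a spherical variety, $\ell$ a prime, and $\Gamma$ a subset of $\Sigma(Y)$ with no element in $\ell\Z S$. If $p\leq3$, assume that $\ell\neq p$, that $\Gamma\cap S=\emptyset$, and that no two elements of $\Gamma$ have the same support of cardinality 2. Then $\Gamma$ is linearly independent in $\Z S/\ell\Z S$.
\end{lemma}

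\begin{proof}
Suppose there is a relation. After shrinking $\Gamma$, all its coefficients are non-zero. Call a vertex of the Dynkin diagram private if it lies in the support of exactly one element of $\Gamma$, with coefficient prime to $\ell$. There is no private vertex.

Call the roots $\alpha$, $2\alpha$, $\alpha+q\beta$ thin, and the others thick. A flag of a thick root $\gamma$ is a vertex $\alpha\in\supp\gamma\setminus S^p$ with $\pr\alpha\gamma\leq0$. By the table, a thick root has at most one flag.

\medskip
{\it Step 1. If a thin root $\rho\in\Gamma$ shares a vertex $\alpha$ with another $\gamma\in\Gamma$, then $\gamma$ is thick and $\alpha$ is its flag.}
It is enough to show that $\pr\alpha\gamma\leq0$. If $\rho$ is $\alpha$ or $2\alpha$, then $p\neq2$ and this is (K5). Let $\rho$ have support $\{\alpha,\beta\}$, and suppose $\pr\alpha\gamma>0$. By (K3) also $\pr\beta\gamma>0$, and $\gamma$ cannot have the same support as $\rho$. So $\gamma$ is of type $a(n)$, $n\geq3$, with ends $\alpha$ and $\beta$. Then $\alpha$ has a neighbor in $S^p$, which is not orthogonal to $\rho$. This contradicts (K4).

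In particular thin roots have disjoint supports, so $\Gamma$ contains a thick root. On the thick elements of $\Gamma$, consider the equivalence relation generated by having overlapping supports. Let $\Gamma_0$ be a class, and $J$ the union of its supports. Then $J$ is connected.

By the table, each thick root in $\Gamma$ has a coefficient prime to $\ell$ at a vertex that is not a flag. If $\Gamma_0$ had one element, this vertex would be private. So $\Gamma_0$ has at least two elements. Hence $J$ has at least three vertices, by hypothesis if $p\leq3$ and by the table if $p>3$.

\medskip
{\it Step 2. $J$ is of type $\mathsf A$, $\mathsf B$, $\mathsf C$ or $\mathsf F$.}
Number $J$ as usual, and let $\gamma\in\Gamma_0$ contain $\alpha_1$. Let $\alpha_j$ be the first vertex after $\alpha_1$ that is not in $S^p$, if there is one.

If $\alpha_1\in S^p$, then $\gamma$ is $d(3)$, $c(n)$ or $\alpha_1+2\alpha_2+\dots+2\alpha_n$ for $j=2$. It has support $\mathsf B_3$ or $\mathsf C_3$ for $j=3$, and $\mathsf F_4$ for $j=4$.

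If $\alpha_1\notin S^p$, there are three possibilities:
\begin{itemize}
\item[-] $\gamma$ has support $\{\alpha_1,\dots,\alpha_j\}$;
\item[-] $\alpha_1$ is the only vertex of $\gamma$ outside $S^p$;
\item[-] $j=2$, $\alpha_3\in S^p$, and $\gamma$ is $c(n)$ or $\alpha_1+2\alpha_2+\dots+2\alpha_n$, with flag $\alpha_1$.
\end{itemize}

For given $J$ and $S^p$, at most one of all these roots is compatible with $S^p$, up to doubling. So $\gamma$ is the only element of $\Gamma_0$ containing $\alpha_1$. The coefficient of $\alpha_1$ in $\gamma$ is 1 or 2. It is 2 only if $\gamma$ is doubled or $p=2$, and then $\ell$ is odd.

Since $\alpha_1$ is not private, it lies in a thin root $\rho\in\Gamma$. By Step~1 it is the flag of $\gamma$, so we are in the last of the three cases, and $\pr{\alpha_1}\gamma=0$. Some other $\gamma'\in\Gamma_0$ meets $\supp\gamma$. By the table, $\gamma'$ contains $\alpha_2$, and it can only exist if $p=2$. Therefore $\rho$ has support $\{\alpha_1,\beta\}$ for some $\beta$.

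By (K3), $\pr\beta\gamma=0$, so $\beta$ is neither in $\supp\gamma$ nor adjacent to it. Now $J=\supp\gamma$, or $J$ is a component of type $\mathsf F_4$ and $\supp\gamma$ has three vertices. In both cases $\beta$ is orthogonal to $J$. So $\pr\beta{\gamma'}=0$, whereas $\pr{\alpha_1}{\gamma'}<0$. This contradicts (K3).

\medskip
{\it Step 3. $J$ is of type $\mathsf D$ or $\mathsf E$.}
The elements of $\Gamma_0$ are of type $a(n)$ or $d(n)$. They have no flags, so no thin root meets $J$. Let $K$ be the connected component of $S^p$ containing the branch vertex of $J$, or $K=\emptyset$ if that vertex is not in $S^p$.

Suppose that an end $\beta$ of $J$ is neither in $K$ nor adjacent to it. If $\beta\in S^p$, the only possible root containing $\beta$ is the $d(3)$ centered at its neighbor. If $\beta\notin S^p$, it is the $a(n)$ joining $\beta$ to the nearest vertex outside $S^p$. In both cases $\beta$ is private.

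Hence $J\setminus K$ consists of ends of $J$ adjacent to $K$. Each support in $\Gamma_0$ is then $K$ together with one of these ends, for $d(n)$, or two of them, for $a(n)$. If $\Gamma_0$ contains one or two roots $a(n)$, one of them has a private end. Two cases remain.
\begin{itemize}
\item[-] $\Gamma_0$ contains three roots $a(n)$. Then $J=\mathsf D_4$ and $n=3$. The coefficients $u_1,u_2,u_3$ of the relation satisfy $u_i+u_j=0$ for $i\neq j$, and $u_1+u_2+u_3=0$. So they vanish.
\item[-] $\Gamma_0$ contains no $a(n)$. Then $K=\mathsf D_4$, $J=\mathsf E_6$, and $\Gamma_0$ consists of two roots $d(5)$. Their coefficients at $(\alpha_2,\alpha_3)$ are $(1,2)$ and $(1,1)$, which are independent modulo $\ell$.
\end{itemize}
Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Write $\Sigma=\Sigma(X)$, $\Sigma'=\Sigma(X')$, $M=M(\Delta')$ and $\Lambda=\Z S\cap\Xi_p(X')$. By \eqref{eq:quo}, $\Lambda=\Z S\cap\Xi_p(X)\cap\Q M$. The elements of $\Sigma'$ are the primitive vectors of $\Lambda$ on the extremal rays of $\Q_{\geq0}M$.

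Let $\ell$ be a prime, different from $p$ if $p\leq3$. We claim that there is no relation
\begin{equation}\label{eq:rel}
\ell\chi=\sum_{\gamma\in\Sigma'}u_\gamma\gamma,\qquad\chi\in\Lambda,\quad u_\gamma\in\Z,
\end{equation}
for which the set $\Gamma=\{\gamma:\ell\nmid u_\gamma\}$ is non-empty. Suppose there is one.

We first check the additional hypotheses of Lemma~\ref{lem:ell} when $p\leq3$. Let $\gamma\in\Sigma\cap\Sigma'$. In the basis $\Sigma$, the other elements of $\Sigma'$ have coordinate 0 at $\gamma$, since they are extremal. So $u_\gamma\in\ell\Z[1/p]$, and $\gamma\notin\Gamma$. Thus $\Gamma\cap\Sigma=\emptyset$.

A simple root in $\Sigma'$ lies in $\Sigma$, because $\Sigma\subset\N S$. If two elements of $\Sigma'$ have support $\{\alpha,\beta\}$, then $\Q M$ contains $\alpha$ and $\beta$. So $\Q_{\geq0}\Sigma\cap(\Q\alpha+\Q\beta)$ is a common face of $\Q_{\geq0}\Sigma$ and $\Q_{\geq0}M$, and both elements lie in $\Sigma$. The hypotheses therefore hold.

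For every $p$, Lemma~\ref{lem:ell} now shows that all elements of $\Gamma$ lie in $\ell\Z S$. By the table, $\ell=2$ and they are doubled roots. Distinct doubled roots compatible with the same set $S^p$ have disjoint supports, so these elements involve disjoint subsets of the basis $\Sigma$. By \eqref{eq:rel}, $\frac12\sum_{\gamma\in\Gamma}\gamma$ lies in $\Xi_p(X)=\Z[1/p]\Sigma$. Hence so does each $\gamma/2$. Then $\gamma/2\in\Lambda$, although $\gamma$ is primitive. The claim is proved.

Taking $\chi=0$, we see that $\Sigma'$ is linearly independent. It spans $\Q\Lambda$, and by the claim the index of $\Z\Sigma'$ in $\Lambda$ is a power of $p$. This proves (1).

Let $p>3$. Then $\ell=p$ is allowed, so $\Z\Sigma'=\Lambda$. Lemma~\ref{lem:ell} for $X$ and $\ell=p$ shows that $\Sigma$ is independent modulo $p$. Hence $\Z S\cap\Xi_p(X)=\Z\Sigma$. Therefore
\[M=\Lambda\cap\Q_{\geq0}\Sigma=\Z\Sigma'\cap\Q_{\geq0}\Sigma'=\N\Sigma',\]
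which is (2).

For (3), write $X'=G/H'$ with $H'$ reduced, and let $\gamma\in\Sigma'\setminus S$. We show that $\gamma\in\Xi(X')$. For a color $D$ of $X'$, choose $\alpha$ as in Lemma~\ref{lem:sep}, so that $\delta_D=\delta_D^{(\alpha)}$. Then $\delta_D(\gamma)$ is an integer, by (K1) in types $(b)$ and $(2a)$, and by Proposition~\ref{prop:int} in type $(a)$.

So $f=\prod f_D^{\delta_D(\gamma)}$ is a rational function of weight $\gamma\in\Z S$, and it descends to $G$. Since $\gamma\in\Xi_p(X')$, some power $f^q$ is $H'$-invariant. As $H'$ is reduced, $f$ itself is $H'$-invariant. Thus $\gamma\in\Xi(X')$.

Since $\Xi(X')\subset\Lambda=\Z\Sigma'$, it follows that
\[\Xi(X')=\Z(\Sigma'\setminus S)\oplus\big(\Xi(X)\cap\Z(\Sigma'\cap S)\big).\]
Now $\Sigma'\cap S\subset\Sigma$, and $X$ has a wonderful lattice. So the second summand has a basis of multiples of the elements of $\Sigma'\cap S$.
\end{proof}

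\subsection{Non-reduced stabilizers}

Assertion (3) of Theorem~\ref{thm:good} is false without the hypothesis on the stabilizer.

\begin{proposition}
For every $p$ there is a wonderful $\mathrm{PGL}_4$-variety of rank 3 with a quotient that does not have a wonderful lattice.
\end{proposition}

\begin{proof}
Let $V=k^4$. On the variety of flags $V_1\subset V_2\subset V_3$, let $\mathcal W$ be the bundle of alternating forms $\omega$ with $\omega(V_1,V_3)=0$. Over the standard flag these are the forms
\[\omega=a\,e_1^*\wedge e_4^*+b\,e_2^*\wedge e_3^*+c\,e_2^*\wedge e_4^*+d\,e_3^*\wedge e_4^*.\]
The stabilizer of the flag rescales the coordinates, adds multiples of $a,b$ to $c$, and adds multiples of $a,b,c$ to $d$.

Let $\mathcal K\subset\mathcal W$ be the line bundle $a=b=c=0$, and put $Y=\mathbb P(\mathcal W/\mathcal K)$. Let $\mathcal E$ be the rank 2 bundle on $Y$ obtained as the preimage in $\mathcal W$ of the tautological line. Then $X_1=\mathbb P(\mathcal E)$ is wonderful. Its boundary divisors are $a=0$, $b=0$ and the section $\mathbb P(\mathcal K)$. Their local equations $a/c$, $b/c$, $c/d$ correspond to the spherical roots $\alpha_1,\alpha_3,\alpha_2$, which form a basis of $\Xi(X_1)$.

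The open orbit of $X_1$ consists of the classes $[\omega]$ of symplectic forms together with an isotropic flag. Forgetting $V_2$ maps it, with fiber $\mathbb P^1$, onto the 8-dimensional space $Z$ of pairs $([\omega],[v])$, where $V_1=kv$.

Let $W_1\subset W_2\subset W_3$ be the flag fixed by $B$. Consider the semi-invariants
\[f_1=\omega(v,W_1),\qquad f_2=\omega|_{W_2},\qquad f_3=v\bmod W_3,\]
of weights $\omega_{\alpha_1},\omega_{\alpha_2},\omega_{\alpha_3}$. The functions $f_2f_3/f_1$ and $f_2^2/\mathrm{Pf}(\omega)$ on $Z$ have weights $\alpha_2+\alpha_3$ and $\alpha_1+2\alpha_2+\alpha_3$. No simple root is orthogonal to both, so $S^p(Z)=\emptyset$ and $Z$ has rank $8-6=2$. By (K8), the colors dominating $Z$ form a distinguished set $\Delta'$, with
\[\Q M(\Delta')=\Q(\alpha_1+\alpha_2)+\Q(\alpha_2+\alpha_3).\]

Now let $q>1$, let $F$ be the absolute $q$-th power Frobenius of $Y$, and put $X_q=\mathbb P(F^*\mathcal E)$. The relative Frobenius $X_1\to X_q$ is equivariant and purely inseparable. So $X_q$ has the same orbits, colors and distinguished sets as $X_1$. It is smooth and wonderful, with local equations $a/c$, $b/c$, $(c/d)^q$ for its boundary. Hence $\Xi(X_q)$ has the basis $\alpha_1,q\alpha_2,\alpha_3$. By \eqref{eq:quo},
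\[\Xi(X_q/\Delta')=\{x(\alpha_1+\alpha_2)+y(\alpha_2+\alpha_3): x,y\in\Z,\ q\mid x+y\}.\]
The elements with $x,y\geq0$ form a monoid of rank 2 with $q+1$ minimal generators. So this lattice has no basis made of multiples of the spherical roots $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$.
\end{proof}

\end{document}
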